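\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sep}{\mathrm{sep}}
\renewcommand{\epsilon}{\varepsilon}

\title{Weakly neighborly polyhedral maps with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polyhedral map is weakly neighborly if every two of its vertices lie on a common face. Let $W(S)$ be the largest number of vertices of such a map on a closed surface $S$ of Euler genus $g$. In 1986 Brehm and Altshuler bounded $W(S)$ by $O(g^{2/3})$, while their examples have only $O(g^{1/2})$ vertices. We show that $W(S)=\Theta(g^{2/3})$ for every surface of large genus, orientable or not, with a lower bound that is asymptotically within a factor $1.22$ of the upper bound. For maps in which no two non-triangular faces share an edge we find the exact asymptotics.
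\end{abstract}

\section{Introduction}

By a \emph{map} we mean a decomposition of a compact connected surface into closed polygons, called \emph{faces}, whose vertices and edges form a simple graph. A map on a closed surface is \emph{polyhedral} if two distinct faces meet in nothing, in one vertex, or in one edge. It is \emph{weakly neighborly} if in addition every two vertices lie on a common face. We abbreviate this to \emph{wnp map}. Throughout, $g=2-\chi$ denotes the Euler genus.

The most familiar wnp maps are the triangulations with a complete graph, which appear in the Map Color Theorem \cite{Ringel}. They have about $\sqrt{6g}$ vertices, the least number that Euler's formula permits. Larger faces allow more vertices, because a pair of vertices can then be a diagonal of a face. On the sphere, the pyramids show that there is no bound at all. Other surfaces are much more restrictive: for example, the orientable surface with two handles has no wnp map \cite{AB}.

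Let $W(S)$ be the largest number of vertices of a wnp map on $S$, with $W(S)=0$ if there is none. Brehm and Altshuler studied the growth of $W(S)$ and proved the following; see also the survey \cite{BS}.

\begin{theorem}[\cite{BA}]\label{old}
As the Euler genus $g$ of $S$ tends to infinity,
\[
W(S)\le (1+o(1))\,(2g)^{2/3}.
\]
\end{theorem}

The lower bounds in \cite{BA} have order $g^{1/2}$, and as far as we know the order of $W(S)$ has not been determined since. We show that the exponent in Theorem~\ref{old} is the right one for all surfaces of large genus.

\begin{theorem}\label{main}
Let $S$ be a closed connected surface of Euler genus $g$, orientable or not. As $g\to\infty$,
\[
\left(\tfrac32\right)^{2/3}-o(1)\;\le\;\frac{W(S)}{g^{2/3}}\;\le\;2^{2/3}+o(1).
\]
\end{theorem}

In particular, all but finitely many surfaces have a wnp map. The proof also gives the intermediate sizes: for every $x$ between $\sqrt{6g}$ and $(3g/2)^{2/3}$ there is a wnp map on $S$ with $(1+o(1))x$ vertices (Proposition~\ref{range}).

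The construction has two steps. The first uses a map whose large faces are the lines of a projective plane of order $q$. Such maps were found by White \cite{White} as topological models of finite geometries, and we observe that they are weakly neighborly. They give only one surface for each $q$, with $g\sim\frac23q^3$. This is not enough for Theorem~\ref{main}, since $W(S)$ is not monotone in the genus. In the second step we keep the vertex set and replace some faces by surfaces with boundary. One replacement raises the genus by an amount of order $q^2$, but suitable combinations reach every prescribed genus at a negligible extra cost.

Call a map \emph{separated} if no two non-triangular faces share an edge, and define $W_{\sep}(S)$ like $W(S)$, using separated wnp maps only. All our maps are separated, and in this class they are asymptotically best possible.

\begin{theorem}\label{separated}
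Let $S$ be a closed connected surface of Euler genus $g$, orientable or not. As $g\to\infty$,
\[
W_{\sep}(S)=(1+o(1))\left(\tfrac32\,g\right)^{2/3}.
\]
\end{theorem}

We do not determine the constant for unrestricted maps. The lower bounds are proved in Section~\ref{sec:main}. The upper bounds are proved in Section~\ref{sec:sep}, where the same argument also recovers Theorem~\ref{old}.

\section{Proof of main result}\label{sec:main}

We first restate weak neighborliness as a condition on pairs of vertices that also makes sense for surfaces with boundary. A \emph{diagonal} of a face is a pair of its vertices that are not consecutive on it.

\begin{definition}
A map is \emph{exact} if every pair of distinct vertices occurs exactly once in the list consisting of all edges and all diagonals of all faces. A \emph{filling} of a $k$-gon is an exact map with $k$ vertices on a surface whose boundary is a single cycle through all $k$ vertices. The \emph{cost} of a filling $P$ is $1-\chi(P)$.
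\end{definition}

\begin{lemma}\label{exact}
A map with at least four vertices on a closed surface is a wnp map if and only if it is exact.
\end{lemma}

\begin{proof}
In a polyhedral map, a diagonal of a face lies in no other face, and hence is not an edge. So a wnp map is exact.

Conversely, in an exact map every two vertices lie on a common face. Two vertices that lie on two distinct faces must form a side of both. If two faces had three common vertices, both would therefore be triangles with the same three sides, and they would make up the whole surface. This is excluded, so the map is polyhedral.
\end{proof}

\begin{lemma}\label{replace}
Let $M$ be a separated exact map on a closed surface, let $f$ be a face with $k\ge4$ vertices, and let $P$ be a separated filling of a $k$-gon. Replacing $f$ by $P$ gives a separated exact map with the same vertices. The Euler genus increases by the cost of $P$, and the new surface is orientable if and only if $M$ and $P$ are.
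\end{lemma}

\begin{proof}
The sides of $f$ remain edges. Each diagonal of $f$ occurs nowhere else in $M$, and occurs exactly once in $P$. Thus the new graph is simple and the new map is exact. Every face of $M$ that shares an edge with $f$ is a triangle, so the new map is separated. Topologically we have taken the connected sum of $M$ with the surface obtained by capping $P$, whose Euler genus is $1-\chi(P)$.
\end{proof}

It remains to find an initial map with many large faces, and enough fillings to control the genus.

\subsection{The initial map}

The maps in this subsection are due to White \cite{White}. We include the short construction so that their exactness can be checked.

\begin{proposition}\label{plane}
Let $q\ge5$ be a prime with $q\equiv2\pmod3$, and let $N=q^2+q+1$. The orientable surface of Euler genus $2+\frac23N(q-2)$ has a separated exact map with $N$ vertices in which $N$ faces are $(q+1)$-gons and all other faces are triangles.
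\end{proposition}

\begin{proof}
Put $k=q+1=3t$. Identify $\F_{q^3}^*/\F_q^*$ with $\Z_N$, and let $D$ consist of the classes of elements of trace zero. By Singer's theorem \cite{Singer}, $|D|=k$ and every nonzero element of $\Z_N$ is a difference of two elements of $D$ in exactly one way.

The Frobenius map preserves the trace, so $qD=D$. Multiplication by $q$ has order three on $\Z_N$, and it fixes only $0$ because $\gcd(q-1,N)=\gcd(q-1,3)=1$. Since $3$ divides $|D|$, the set $D$ is a union of $t$ orbits of size three. We may therefore write $D=\{d_i:i\in\Z_k\}$ with $d_{i+t}=qd_i$. Put $e_i=d_{i+1}-d_i$. The $2k$ elements $\pm e_i$ are distinct, and
\begin{equation}\label{zero}
e_i+e_{i+t}+e_{i+2t}=(1+q+q^2)e_i=0.
\end{equation}

The vertex set is $\Z_N$. For each $y\in\Z_N$ and $i\in\Z_k$ there is an edge \emph{of type $i$}, directed from $y$ to $y+e_i$. The large faces are the polygons
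\[
(x+d_0,\;x+d_1,\;\dots,\;x+d_{k-1}),\qquad x\in\Z_N.
\]
Every pair of vertices lies on exactly one of them, and the edges are precisely their sides.

Choose signs $s_i\in\{1,-1\}$ with $s_{i+t}=s_i$. By \eqref{zero}, a directed path with edge types $i$, $i+s_it$, $i+2s_it$ closes up. We take all these triangles as the remaining faces. Every edge then lies on exactly one large face and exactly one triangle.

We must check that the faces at a vertex form a single cycle. Start at the outgoing edge of type $i$. Crossing a triangle leads to the incoming edge of type $i-s_it$, and then crossing a large face leads to the outgoing edge of type
\[
\pi(i)=i+1-s_it.
\]
The permutation $\pi$ of $\Z_k$ adds $1$ modulo $t$, and
\[
\pi^t(i)=i+t\,(1-s_0-\dots-s_{t-1}).
\]
So $\pi$ is a single cycle if $s_0+\dots+s_{t-1}\not\equiv1\pmod3$. This holds after changing the sign $s_0$ if necessary.

We have thus obtained a map on a closed connected surface. It is separated, and it is exact because triangles have no diagonals. Orienting the large faces along the edges and the triangles against them orients the surface. Finally, $\chi=N-Nk+(N+Nk/3)=-\frac23N(q-2)$.
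\end{proof}

\subsection{The fillings}

We use two kinds of fillings. The first comes from the following two cases of the Map Color Theorem.

\begin{theorem}[\cite{Ringel}]\label{mct}
Let $s\ge1$. The complete graph $K_{12s+7}$ triangulates a closed orientable surface, and $K_{12s+1}$ triangulates a closed non-orientable surface.
\end{theorem}

Let $a\ge12$ be divisible by $6$. Deleting the open star of a vertex from the triangulation with graph $K_{a+1}$ leaves a filling of an $a$-gon by triangles. We call it the \emph{complete filling}. By Euler's formula its cost is $(a-2)(a-3)/6$. It is orientable if $a\equiv6\pmod{12}$ and non-orientable if $a\equiv0\pmod{12}$.

The second kind splits a polygon into three smaller ones. Its gluing pattern is adapted from the recursive constructions of triangulations by Grannell, Griggs and \v{S}ir\'a\v{n} \cite{GGS}.

\begin{proposition}\label{split}
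Let $a\ge4$ be even. A $3a$-gon has a separated filling of cost $a^2-2$ in which three faces are $a$-gons and all other faces are triangles. If $a\equiv2\pmod4$, this filling is orientable.
\end{proposition}

\begin{proof}
Write $a=2m$. We need two standard triangulations.

The first is the torus on $\Z_7$ with black triangles $\{i,i+1,i+3\}$ and white triangles $\{i,i+2,i+3\}$. Delete the open star of $0$. What remains is an orientable surface $Q$ with $\chi(Q)=-1$, graph $K_6$ and boundary cycle $(1,3,2,6,4,5)$. Its black triangles are $124$, $235$, $346$ and $561$. They cover each edge other than $13$, $26$ and $45$ exactly once.

The second is a triangulation $R$ with graph $K_{m,m,m}$. Its three vertex classes are copies of $\Z_m$, and its triangles are the triples $(x,y,z)$ with $x+y+z\in\{0,1\}$. Every vertex link is a $2m$-cycle, and $\chi(R)=3m-m^2$. The surface is oriented by ordering the triangles of sum $0$ as $xyz$ and those of sum $1$ as $xzy$. It has $m$ disjoint triangles $\Delta_i=(i,i,z_i)$, $0\le i<m$. Indeed, for odd $m$ take $z_i=-2i$. For even $m$ take $z_i=-2i$ if $i<m/2$, and $z_i=1-2i$ otherwise.

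Take copies $Q_i$ of $Q$, for $i\in\Z_m$, and write $v_i$ for the copy of the vertex $v$ in $Q_i$. For each of the four black triangles $uvw$, take one copy of $R$. Remove the interiors of the triangles $\Delta_i$ and $u_iv_iw_i$, and identify their boundaries for each $i$, matching the three classes of $R$ with $u$, $v$, $w$ in order. In each vertex link this replaces edges by paths. So the result is a connected surface, whose boundary consists of the $m$ hexagons $\partial Q_i$.

Next, for each of the three triples
\[
(u,v,s)=(1,3,1),\quad(2,6,1),\quad(4,5,-1),
\]
take a $2m$-gon with sides $u_iv_i$ and $u_iv_{i+s}$, for $i\in\Z_m$, and attach it along the boundary edges $u_iv_i$. This extends each vertex link by one edge. The new boundary runs
\[
1_i,\;3_{i+1},\;2_{i+1},\;6_{i+2},\;4_{i+2},\;5_{i+1},\;1_{i+1},\;\dots,
\]
so it is one cycle through all $6m$ vertices.

The three polygons partition the vertex set, so the map is separated. Two vertices on different polygons are joined by exactly one edge, which lies in one of the copies of $R$. The only edges between vertices on the same polygon are its sides. Hence the map is exact. Its Euler characteristic is
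\[
-m+4\,(3m-m^2-2m)+3\,(1-m)=3-4m^2,
\]
so its cost is $a^2-2$.

Finally let $m$ be odd, and orient all the $Q_i$ alike. All the $\Delta_i$ have sum $0$, so each copy of $R$ has an orientation that agrees with all the $Q_i$. Each polygon traverses its sides $u_iv_i$ in the same direction for all $i$, so the orientation extends over the polygons too.
\end{proof}

The costs of these fillings are quadratic in $a$. The next lemma cancels their leading terms against each other to produce small increments.

\begin{lemma}\label{numbers}
Let $a\ge12$ be divisible by $6$, and put
\[
\alpha=\frac{(a-2)(a-3)}6,\qquad\beta=a^2-2,\qquad\gamma=9a^2-2.
\]
Let $c\ge6000a^3$ be an integer, assumed even if $a\equiv6\pmod{12}$. Then $c=x\gamma+y\beta+z\alpha$ for some integers with
\[
\frac{c}{6a^2}\ge x\ge y\ge z\ge1.
\]
\end{lemma}

\begin{proof}
We use the identities
\begin{equation}\label{identities}
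\gamma-9\beta=16,\qquad\beta-6\alpha=5a-8.
\end{equation}
Put $\sigma=3\gamma+2\beta+\alpha$, so that $29a^2\le\sigma\le30a^2$. Write $c=w\sigma+c'$ with $0\le c'<\sigma$. Then $w\ge200a$.

If $a\equiv0\pmod{12}$, then $\alpha$ is odd, and we set $\eta=\alpha$. If $a\equiv6\pmod{12}$, then $\alpha$, $\beta$, $\gamma$ and $c'$ are even and $\beta\equiv2\pmod4$, and we set $\eta=\beta$. In both cases $c'=r\eta+16c''$ for integers $r$ and $c''$ with $0\le r\le15$ and $|c''|\le2a^2$. Division with remainder gives $c''=u(5a-8)+v$ with $|u|\le a$ and $0\le v<5a$. By \eqref{identities},
\[
c'=r\eta+16u(\beta-6\alpha)+v(\gamma-9\beta)=v\gamma+y'\beta+z'\alpha,
\]
where $|y'|\le16a+45a+15\le100a$ and $|z'|\le96a+15\le100a$.

Take $x=3w+v$, $y=2w+y'$ and $z=w+z'$. From $w\ge200a$ we get $x\ge y\ge z\ge1$. Also $x\le4w\le4c/(29a^2)\le c/(6a^2)$.
\end{proof}

We now combine the initial map with the fillings.

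\begin{proposition}\label{range}
Fix $0<\delta<1/6$ and one of the two types, orientable or non-orientable. For every sufficiently large $X$ there is an integer $N$ with $(1-\delta)X\le N\le X$ and the following property. Every closed connected surface of the chosen type whose Euler genus satisfies
\[
\left(\tfrac23+\delta\right)N^{3/2}\le g\le\left(\tfrac16-\delta\right)N^2
\]
has a separated wnp map with exactly $N$ vertices.
\end{proposition}

\begin{proof}
Fix $j\ge9$ with $3^{-j}+6000\cdot27^{-j}<\delta$. Consider primes $q$ with
\[
k:=q+1=3^ja,
\]
where $a\equiv6\pmod{12}$ in the orientable case and $a\equiv0\pmod{12}$ in the non-orientable case. This confines $q$ to one residue class modulo $12\cdot3^j$, and the class is coprime to the modulus. By the prime number theorem for arithmetic progressions, for large $X$ there is such a prime with $N=q^2+q+1\in[(1-\delta)X,X]$. Note that $q\equiv2\pmod3$ and that $3^ia\equiv a\pmod{12}$ for all $i\ge0$.

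We start with the map of Proposition~\ref{plane} and apply Lemma~\ref{replace} in three rounds.

First choose $a$ of the $k$-gons, and split each of them repeatedly by Proposition~\ref{split} until it has been replaced by $3^{j-2}$ polygons of size $9a$ and by triangles. The cost for one $k$-gon is
\[
\sum_{i=0}^{j-3}3^i\left(\left(\frac{k}{3^{i+1}}\right)^2-2\right)\le\frac{k^2}6.
\]
We now have $3^{j-2}a\ge2000a$ faces of size $9a$, and $N-a$ faces of size $k$. The Euler genus $g_1$ of this map satisfies
\[
g_1+6000a^3\le\left(\tfrac23+3^{-j}+6000\cdot27^{-j}+o(1)\right)N^{3/2}\le g.
\]

Second, let $\kappa=(k-2)(k-3)/6$ and
\[
\ell=\left\lfloor\frac{g-g_1-6000a^3}{\kappa}\right\rfloor.
\]
Then $0\le\ell\le g/\kappa\le(1-6\delta+o(1))N\le N-a$. Replace $\ell$ of the remaining $k$-gons by complete fillings. The genus still missing is $c=g-g_1-\ell\kappa$, and for large $X$ it satisfies
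\[
6000a^3\le c<6000a^3+\kappa\le12000a^3.
\]
In the orientable case all fillings used so far are orientable, so $c$ is even.

Third, write $c=x\gamma+y\beta+z\alpha$ as in Lemma~\ref{numbers}; here $x\le2000a$. Split $x$ of the $9a$-gons, at cost $\gamma$ each. Split $y$ of the resulting $3a$-gons, at cost $\beta$ each. Replace $z$ of the resulting $a$-gons by complete fillings, at cost $\alpha$ each. Since $x\ge y\ge z$, there are enough faces at each stage.

The final map is separated and exact, has $N$ vertices, and has Euler genus $g$. In the orientable case every filling is orientable. In the other case at least one is not, because $z\ge1$. By the classification of surfaces the map lies on the prescribed surface, and by Lemma~\ref{exact} it is a wnp map.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{separated}]
Fix $0<\delta<1/6$, and apply Proposition~\ref{range} with the type of $S$ and with $X=\big(g/(\frac23+\delta)\big)^{2/3}$. Since $N\le X$, we have $(\frac23+\delta)N^{3/2}\le g$. Since $N^2$ has order $g^{4/3}$, we also have $g\le(\frac16-\delta)N^2$ for large $g$. Hence
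\[
W(S)\ge W_{\sep}(S)\ge(1-\delta)\left(\frac{g}{2/3+\delta}\right)^{2/3}.
\]
Letting $\delta$ tend to $0$ gives both lower bounds.
\end{proof}

\section{Separated case}\label{sec:sep}

We now prove the upper bound in Theorem~\ref{separated}. Fix a wnp map with $n$ vertices, $E$ edges, $F$ faces and Euler genus $g\ge2$. Write $k_f$ for the number of vertices of a face $f$, and put
\[
Y=E-F=n+g-2.
\]
We have $\sum_fk_f=2E$, and exactness gives $\binom n2=E+\sum_fk_f(k_f-3)/2$. Therefore
\begin{equation}\label{count}
\sum_f(k_f-2)=2Y,\qquad\sum_fk_f(k_f-2)=n(n-1).
\end{equation}
The following lemma shows that faces substantially larger than $\sqrt n$ contribute little to the second sum.

\begin{lemma}\label{large}
Let $0<\epsilon<1$ and $T=\sqrt{n/(1-\epsilon)}$. Then
\[
\sum_{f:\,k_f>T}k_f(k_f-2)\le\frac{216\,Y}{\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a largest face, with $K$ vertices, and call the other $r=n-K$ vertices \emph{outer}. We first show that $K\le108Y/n$.

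Any other face has at most two vertices on $L$, so it has an outer vertex. A face with exactly one outer vertex is a triangle sharing an edge with $L$, and there are at most $K$ of these. Each pair of outer vertices lies on at most two faces. Hence the faces with at least two outer vertices have at most $2r(r-1)$ incidences with outer vertices in total.

If $r=1$, then \eqref{count} gives $2Y\le(K-2)+K=2n-4$. If $r=2$, then at most two faces contain both outer vertices, and each has at most four vertices, so $2Y\le(K-2)+K+4=2n-2$. Both contradict $g\ge2$. Thus $r\ge3$.

Every pair consisting of an outer vertex and a vertex of $L$ lies on a face, so
\[
rK\le2K+4r(r-1).
\]
It follows that $K\le4r(r-1)/(r-2)\le8r$, and so $r\ge n/9$. Each outer vertex lies on at least $K/2$ faces. Using $k_f\le3(k_f-2)$, we obtain
\[
\frac{nK}{18}\le\frac{rK}2\le\sum_fk_f\le6Y,
\]
which gives $K\le108Y/n$.

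Now let $b$ be the number of faces with $k_f>T$, let $B$ be the sum of their sizes, and let $d_v$ be the number of them that contain the vertex $v$. Then $b\le B/T$. A face $f$ shares two vertices with at most $k_f$ other faces, and at most one vertex with each of the rest. By the Cauchy--Schwarz inequality,
\[
\frac{B^2}n\le\sum_vd_v^2\le B+b(b-1)+B\le2B+\frac{(1-\epsilon)B^2}{n}.
\]
Hence $B\le2n/\epsilon$. The sum in the statement is at most $KB\le216Y/\epsilon$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and~\ref{separated}]
Take $\epsilon=n^{-1/4}$, so that $T=\sqrt n+O(n^{1/4})$. By \eqref{count} and Lemma~\ref{large}, every wnp map with $g\ge2$ satisfies
\[
n(n-1)\le2YT+\frac{216Y}\epsilon=\left(2\sqrt n+O(n^{1/4})\right)Y.
\]
Thus $g\ge\frac12n^{3/2}-O(n^{5/4})$. This gives Theorem~\ref{old}, which is the upper bound in Theorem~\ref{main}.

Suppose now that the map is separated. Let $t$ be its number of triangles, and let $Z$ be the sum of $k_f-2$ over the other faces. Every side of a non-triangular face has a triangle on its other side, so $3t\ge Z$. Therefore
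\[
2Y=t+Z\ge\tfrac43Z,
\]
and $Z\le\frac32Y$. The triangles contribute $3t\le6Y$ to the second sum in \eqref{count}, so
\[
n(n-1)\le6Y+TZ+\frac{216Y}\epsilon\le\left(\tfrac32\sqrt n+O(n^{1/4})\right)Y.
\]
Thus $g\ge\frac23n^{3/2}-O(n^{5/4})$, and hence $n\le(1+o(1))(3g/2)^{2/3}$.
\end{proof}

\end{document}
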